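\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=black]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Meyer sets, invariant kernels, and subsets of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kellendonk and Sadun that, up to
topological conjugacy, the repetitive Meyer sets in $\R^d$ are exactly the
repetitive Delone sets of finite local complexity with $d$ independent
topological eigenvalues. In one direction the eigenfunctions come from a
single integral operator, and no structure theory of Meyer sets is needed.
In the other, an explicit conjugacy rounds each point to a nearby point of
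a lattice. The characterization by bundles over tori follows at once.
\end{abstract}

\maketitle

\section{Introduction}

The diffraction of a quasicrystal is commonly studied through a dynamical
system. The atoms are represented by a Delone set $\Lambda\subset\R^d$,
the translates of $\Lambda$ are completed to a compact space $\Omega$, and
the Bragg peaks appear among the eigenvalues of the translation action on
$\Omega$ \cite{Dworkin}. A linear form $\beta\in\R^{d*}$ is a
{\em topological eigenvalue} if some nonzero continuous $f:\Omega\to\C$
satisfies
\begin{equation}\label{eq-EV}
f(\omega-t)=e^{2\pi i\beta(t)}f(\omega)\qquad(\omega\in\Omega,\ t\in\R^d).
\end{equation}
Meyer sets, the Delone sets for which $\Lambda-\Lambda$ is uniformly
discrete, always have a relatively dense set of Bragg peaks \cite{St}.
Kellendonk and Sadun found a topological counterpart of this fact,
together with a converse.

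\begin{thm}[{\cite[Theorem 1.1]{KS}}]\label{main}
Let $\Lambda\subset\R^d$ be a repetitive Delone set of finite local
complexity. Then $\Lambda$ is topologically conjugate to a Meyer set if
and only if it has $d$ linearly independent topological eigenvalues. In
particular, such eigenvalues exist when $\Lambda$ is itself Meyer.
\end{thm}

The purpose of this paper is to give a simpler proof. To produce
eigenvalues, the original argument starts from the theorem of Meyer and
Lagarias \cite{Meyer,Lag96,Moody} that the $\epsilon$-duals of a Meyer set
are relatively dense, and continues with pattern equivariant cochains. (A
version of the second step without cochains is in \cite{Nagai}.) Allendes
Cerda and Coronel \cite{AC} instead combine Lagarias' theorem that the
address map is almost linear \cite{Lag99} with a Gottschalk--Hedlund
theorem for groupoids. The work closest in spirit to ours is that of Barge
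and Kellendonk \cite{BK} and Aujogue \cite{Aujogue}. It describes the
maximal equicontinuous factor of a Meyer set by means of the general
theorem that this factor is the quotient by regional proximality.

We use none of these results. Call two elements of $\Omega$ neighbors if
some point of one is close to some point of the other. Integration over
neighbors is a compact self-adjoint operator with values in $C(\Omega)$,
so diagonalizing it produces continuous eigenfunctions. There are enough
of them because, by the triangle inequality, a Meyer set has no neighbor
in common with its translates by vectors of a suitable length. Both tools
are borrowed. The continuity argument (Lemma~\ref{lem-cont}) is a device
of McMahon \cite{McMahon}, see also \cite[Chapter 9]{Auslander}, and
obtaining eigenfunctions from an invariant kernel is classical in the
theory of weak mixing, compare \cite{KR}. What we add is the choice of the
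kernel.

For the converse, Kellendonk and Sadun show that $\Omega$ is a bundle over
a torus, prove that the fiber is totally disconnected and the action
expansive, code the fiber by a subshift, and turn the symbols back into
points. We replace these steps by one formula, which also gives more.

\begin{thm}\label{main2}
Let $\Lambda\subset\R^d$ be a Delone set of finite local complexity with
$d$ linearly independent topological eigenvalues, and let $\epsilon>0$.
Then there is a topological conjugacy that moves all points by less than
$\epsilon$ and takes $\Lambda$ to a relatively dense subset of a lattice.
\end{thm}

This contains the approximation by Meyer sets in
\cite[Corollary 7.1]{KS}. The bundle is no longer needed in the proof, but
we recover it as a consequence.

\begin{thm}[{\cite[Theorem 1.3]{KS}}]\label{main3}
The two conditions in Theorem~\ref{main} hold if and only if
$(\Omega,\R^d)$ is topologically conjugate to a bundle over the $d$-torus
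whose fiber is compact and totally disconnected and whose $\R^d$-action is
canonical and expansive.
\end{thm}

Beyond the basic properties of the hull, we quote only two textbook
theorems: the existence of invariant measures, and the spectral theorem
for compact self-adjoint operators.

\section{Preliminaries}

Throughout, $\Lambda\subset\R^d$ is a Delone set, $\Delta=\Lambda-\Lambda$,
and $B_R$ is the closed ball of radius $R$ about $0$. We assume that
$\Lambda$ has finite local complexity (FLC), meaning that each
$\Delta\cap B_R$ is finite. The {\em hull} $\Omega=\Omega_\Lambda$ is the
closure of the set of translates of $\Lambda$ in the local topology. In
this topology $\omega_n\to\omega$ if there are vectors $t_n\to0$ such
that, on any given ball, $\omega_n-t_n$ coincides with $\omega$ for all
large $n$. The hull is compact and metrizable, $\R^d$ acts continuously on
it, and the action is minimal exactly when $\Lambda$ is repetitive
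\cite{Schlottmann}. Eigenvalues and conjugacies of Delone sets are those
of their hulls. It is immediate from the definition that
$\omega-\omega\subset\Delta$ for all $\omega\in\Omega$, and that for some
$R$ every closed ball of radius $R$ meets every $\omega\in\Omega$.

The {\em transversal} $\Xi=\{\omega\in\Omega:0\in\omega\}$ is closed in
$\Omega$. For a convergent sequence in $\Xi$ the vectors $t_n$ eventually
lie in $\Delta$, and so eventually vanish. Hence the sets
$\{\xi\in\Xi:\xi\cap B_R=\omega\cap B_R\}$ are clopen in $\Xi$ and form a
basis of its topology. By compactness, any two disjoint closed subsets of
$\Xi$ are separated by a clopen set.

Following \cite{KS}, an $\R^d$-action on a bundle over the $d$-torus is
{\em canonical} if the projection $\pi$ is equivariant for an
identification of the torus with $\R^d/L$, where $L$ is a lattice. It is
then {\em expansive} if $L$ acts expansively on $\pi^{-1}(0)$.

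\section{Meyer sets}

We call $\Lambda$ a {\em Meyer set} if $\Delta$ is uniformly
discrete.\footnote{Equivalently, $\Lambda$ is harmonious: every character
$\phi$ of the abstract group generated by $\Lambda$ is a uniform limit on
$\Lambda$ of continuous characters of $\R^d$ \cite{Meyer,Lag96}. Our proof
covers that definition without appeal to the equivalence. Indeed, the
Meyer sets we construct lie in lattices and so are plainly harmonious.
Conversely, if $\Lambda$ were harmonious and nonzero
$z_n\in\Delta-\Delta$ tended to $0$, then $\phi(z_n)\to1$ for every
$\phi$. This contradicts dominated convergence, since
$\int\phi(z_n)\,d\phi=0$ for Haar measure on the compact group of all
$\phi$.}
In that case choose $r>0$ such that distinct points of $\Delta$ are at
least $4r$ apart, and define the neighbor relation
\begin{equation}\label{eq-U}
U=\{(\omega,\xi)\in\Omega\times\Omega:\ |x-y|<r
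\text{ for some }x\in\omega,\ y\in\xi\}.
\end{equation}
It is reflexive, symmetric, and invariant under translating both entries
by the same vector. It is also open, since $\omega_n\to\omega$ implies
that each point of $\omega$ is a limit of points of $\omega_n$. Write
$U_\omega=\{\xi:(\omega,\xi)\in U\}$. The Meyer property enters only
through the next lemma.

\begin{lem}\label{lem-gap}
If $|t|=2r$, then $U_\Lambda\cap U_{\Lambda-t}=\emptyset$.
\end{lem}

\begin{proof}
If $\xi$ lies in both sets, there are $x,x'\in\Lambda$ and $y,y'\in\xi$
with $|x-y|<r$ and $|x'-t-y'|<r$. Then
$$(x'-x)-(y'-y)=t+(x'-t-y')-(x-y)$$
has length strictly between $0$ and $4r$. This is impossible, as $x'-x$
and $y'-y$ belong to $\Delta$.
\end{proof}

\section{Invariant kernels and eigenfunctions}

In this section $\Lambda$ is repetitive, and
$U\subset\Omega\times\Omega$ may be any open, symmetric, invariant set. By
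the Krylov--Bogolyubov theorem, a continuous action of $\R^d$ on a compact
metrizable space preserves a Borel probability measure. Fix such a measure
$\mu$ on $\Omega$. Its support is closed and invariant, so by minimality
it is all of $\Omega$. In particular, continuous functions that agree
almost everywhere are equal. For $f\in L^2(\Omega,\mu)$ put
$$Kf(\omega)=\int_{U_\omega}f\,d\mu .$$

\begin{lem}\label{lem-cont}
The function $Kf$ is continuous.
\end{lem}

\begin{proof}
Let $\omega_n\to\omega$. Since $U$ is open, each $\xi\in U_\omega$ lies in
$U_{\omega_n}$ for all large $n$, and so
$\mu(U_\omega\setminus U_{\omega_n})\to0$. It follows that the sets
$\{\omega:\mu(U_\omega)\le c\}$ are closed. They are also invariant, as
$U_{\omega-t}=U_\omega-t$. By minimality $\mu(U_\omega)$ is therefore
independent of $\omega$, whence
$$\mu(U_{\omega_n}\setminus U_\omega)=\mu(U_\omega\setminus U_{\omega_n})\to0 .$$
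The Cauchy--Schwarz inequality now gives $Kf(\omega_n)\to Kf(\omega)$.
\end{proof}

\begin{prop}\label{prop-span}
The range of $K$ lies in the $L^2$-closed linear span of the continuous
solutions of (\ref{eq-EV}).
\end{prop}

\begin{proof}
The kernel $1_U$ is bounded, real and symmetric, so $K$ is
Hilbert--Schmidt and self-adjoint. By the spectral theorem its range lies
in the closed span of the spaces $\ker(K-\lambda)$ with $\lambda\ne0$, and
these are finite dimensional. The unitary operators
$f\mapsto f(\,\cdot-t)$ commute with $K$ and with each other, so each of
these spaces has a basis of joint eigenvectors. Such a vector
$f=\lambda^{-1}Kf$ is continuous by Lemma~\ref{lem-cont}, and therefore
satisfies $f(\omega-t)=\chi(t)f(\omega)$ for all $\omega$ and $t$, where
$\chi$ is a character of $\R^d$. Evaluating at a point where $f\neq0$
shows that $\chi$ is continuous, that is, $\chi=e^{2\pi i\beta}$ for some
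$\beta\in\R^{d*}$.
\end{proof}

\section{Topological conjugacies}

Now let $\Lambda$ be any FLC Delone set. A function $F:\Xi\to\R^d$ tells
each point of a pattern how to move, given the pattern as seen from that
point. The resulting map
\begin{equation}\label{eq-Phi}
\Phi(\omega)=\{x+F(\omega-x):x\in\omega\}
\end{equation}
commutes with translations. Maps of this kind are the shape conjugacies of
\cite{KS}, and it is known that small ones are invertible \cite{K}. We
give a direct proof in the case we need.

\begin{lem}\label{lem-conj}
For all sufficiently small $\epsilon>0$, depending only on $\Lambda$, the
following holds. Let $F$ be continuous with $|F|<\epsilon$, and let $L$ be
a lattice such that each $\Phi(\omega)$ lies in a single coset of $L$.
Then $\Phi$ is a topological conjugacy from $\Omega_\Lambda$ onto
$\Omega_{\Phi(\Lambda)}$.
\end{lem}

\begin{proof}
Let $R$ be such that every closed ball of radius $R$ meets every
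$\omega\in\Omega$. Following a line segment, we can join any two points of
$\omega$ by a chain in $\omega$ with steps of length at most $3R$. Take
$\epsilon\le R/4$ so small that distinct points of the finite set
$\Delta\cap B_{4R}$ are at least $4\epsilon$ apart. Then the points of any
$\omega$ are at least $4\epsilon$ apart, and after being moved they are
still more than $2\epsilon$ apart.

To prove injectivity, suppose that $\Phi(\omega)=\Phi(\omega')$. This
gives a bijection $x\mapsto x'$ from $\omega$ to $\omega'$ with
$|x'-x|<2\epsilon$. If $|x-y|\le3R$, then $x-y$ and $x'-y'$ are points of
$\Delta\cap B_{4R}$ at distance less than $4\epsilon$, so they are equal.
Thus $x'-x$ is constant along chains, and $\omega'=\omega+t$ with
$|t|<2\epsilon$. Then $\Phi(\omega)=\Phi(\omega)+t$, which forces $t=0$.

To prove continuity, let $\omega_n\to\omega$. Since $\Phi$ commutes with
translations, we may assume that $\omega_n$ eventually coincides with
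$\omega$ on each ball. For $x\in\omega$ the vector
$u_n(x)=F(\omega_n-x)-F(\omega-x)$ is defined for large $n$ and tends to
$0$. Fix $x_0\in\omega$. By the coset condition $u_n(x)-u_n(x_0)$ lies in
$L$, so it eventually vanishes. Only finitely many $x$ lie near a given
ball, so on that ball $\Phi(\omega_n)-u_n(x_0)$ eventually coincides with
$\Phi(\omega)$. Hence $\Phi(\omega_n)\to\Phi(\omega)$.

As $\Omega$ is compact, $\Phi$ is a homeomorphism onto its image, and this
image is the closure of the orbit of $\Phi(\Lambda)$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}}

The theorems reduce to three statements.
\begin{enumerate}
\item The topological eigenvalues of a repetitive Meyer set span
$\R^{d*}$.
\item If the topological eigenvalues of an FLC Delone set span $\R^{d*}$,
then a conjugacy (\ref{eq-Phi}), with $F$ as small as we please, takes it
to a relatively dense subset of a lattice.
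\item The hull of a relatively dense subset of a lattice is a bundle as in
Theorem~\ref{main3}, and the topological eigenvalues of any such bundle
span $\R^{d*}$.
\end{enumerate}
Conjugacies preserve minimality and topological eigenvalues, and a
relatively dense subset of a lattice is Meyer. So Statements 1 and 2 give
Theorem~\ref{main}. Statement 2 gives Theorem~\ref{main2}, and Statements
2 and 3 give Theorem~\ref{main3}.

\begin{proof}[Proof of Statement 1]
Take $r$ and $U$ as in (\ref{eq-U}) and consider the continuous function
$g=K1_{U_\Lambda}$, that is,
$$g(\omega)=\mu(U_\omega\cap U_\Lambda).$$
If the topological eigenvalues do not span, they all vanish on some vector
$t$ of length $2r$. Translation by $t$ then fixes every continuous
eigenfunction, and by Proposition~\ref{prop-span} it fixes $g$. But
$g(\Lambda)>0$, because $U_\Lambda$ is open and nonempty, while
$g(\Lambda-t)=0$ by Lemma~\ref{lem-gap}.
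\end{proof}

\begin{proof}[Proof of Statement 2]
Let $\beta_1,\dots,\beta_d$ be independent eigenvalues with continuous
eigenfunctions $f_j$, and let $v_1,\dots,v_d\in\R^d$ be the dual basis.
Since the orbit of $\Lambda$ is dense, $|f_j|$ is constant, and we
normalize by $f_j(\Lambda)=1$. Let $\epsilon$ be small enough for
Lemma~\ref{lem-conj}. Replacing $\beta_j,f_j,v_j$ by
$N\beta_j,f_j^N,v_j/N$ for a large integer $N$, we may assume that
$\sum_j|v_j|<\epsilon$. Let $L=\sum_j\Z v_j$.

On $\Xi$ we can write $f_j=e^{2\pi i\theta_j}$ with $\theta_j$ continuous
and $|\theta_j|<1$. Indeed, choose a clopen subset of $\Xi$ containing all
points where $f_j=1$ and none where $f_j=-1$. Take
$\theta_j\in(-\frac12,\frac12)$ on this subset and $\theta_j\in(0,1)$ on
its complement. Now set
$$F=-(\theta_1v_1+\dots+\theta_dv_d),$$
so that $|F|<\epsilon$. Every point $z=x+F(\omega-x)$ of $\Phi(\omega)$
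satisfies
$$e^{2\pi i\beta_j(z)}=\frac{e^{2\pi i\beta_j(x)}}{f_j(\omega-x)}
=\frac1{f_j(\omega)}\qquad(j=1,\dots,d).$$
The right hand side does not depend on $x$, and it equals $1$ for
$\omega=\Lambda$. Hence each $\Phi(\omega)$ lies in one coset of $L$, and
the relatively dense set $\Phi(\Lambda)$ lies in $L$. By
Lemma~\ref{lem-conj}, $\Phi$ is a conjugacy.
\end{proof}

Theorems \ref{main} and \ref{main2} are now proved.

\begin{proof}[Proof of Statement 3]
If $\Lambda\subset L$, then $\Delta\subset L$, so each $\omega\in\Omega$
lies in a unique coset $\pi(\omega)\in\R^d/L$. The map $\pi$ is continuous
and equivariant, and $(\xi,t)\mapsto\xi+t$, with $\xi\in\pi^{-1}(0)$,
trivializes it over any small ball. The fiber $\pi^{-1}(0)$ consists of
subsets of $L$, and on it the local topology is the product topology of
$\{0,1\}^L$. It is thus a subshift, and so is compact, totally
disconnected and expansive. Conversely, on any bundle with canonical
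action the characters of $\R^d/L$ pull back to continuous eigenfunctions,
whose eigenvalues form the lattice dual to $L$.
\end{proof}

Our proof of Statement 1 does not name the eigenvalues. The argument in
\cite{KS} shows in addition that, for repetitive $\Lambda$, a form $\beta$
is a topological eigenvalue whenever
$\sup_{z\in\Delta}|e^{2\pi i\beta(z)}-1|<1$. This is not needed above, but
the extremal argument behind it \cite[Proposition 4.3]{KS} can be put in a
few lines in the manner of Lemma~\ref{lem-cont}. By minimality
$\omega-\omega=\Delta$ for every $\omega$, so the sets
$\beta(\omega)\subset\R/\Z$ all have the same diameter $\ell<1/6$. Each
therefore lies in a unique closed arc of length $\ell$. Let $c(\omega)$ be
its midpoint. If $\omega_n\to\omega$, then any subsequential limit of the
arcs of the $\omega_n$ has length $\ell$ and contains $\beta(\omega)$, so
$c(\omega_n)\to c(\omega)$. Since $c(\omega-t)=c(\omega)-\beta(t)$, the
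function $e^{-2\pi ic}$ is a continuous solution of (\ref{eq-EV}).

\end{document}
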